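\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\khor}{\mathring{\mathfrak{k}}}
\newcommand{\phor}{\mathring{\mathfrak{p}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

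\begin{document}

\begin{center}
{\LARGE\sc The image of the Burau representation\\[2mm]
modulo integers and at algebraic numbers}

\vspace{8mm}\hrule\vspace{5mm}

\begin{tabular}{p{14cm}}
We study the image of the Burau representation of the braid group $B_n$. It lies in a subgroup of a loop group that is fixed by an involution, and in 1974 Birman asked for a description of it. We solve this problem modulo every integer $m\geq2$ for $n\geq 4m+2$, by showing that the image fills out the unitary group proposed by Salter. We also show that the specialisation at any non-zero algebraic number is arithmetic for all large $n$, extending Venkataramana's theorem for roots of unity. In both cases we construct unipotent elements explicitly. Modulo $m$ they reduce the problem to a graded model of the unitary group at a fixed point of the involution. We work out examples modulo $2$ and at two real parameters.
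\end{tabular}

\vspace{5mm}\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The braid group $B_n$ has a representation $\beta:B_n\to\GL_n(\Lambda)$ over $\Lambda=\Z[t,t^{-1}]$, the Burau representation, in which the generator $\sigma_i$ acts on the coordinates $i,i+1$ by $\left(\begin{smallmatrix}1-t&1\\ t&0\end{smallmatrix}\right)$. Birman asked which matrices occur in its image \cite[Problem~14]{Birman}. The main known constraint is due to Squier \cite{Squier}: Burau matrices are unitary with respect to the involution $\bar t=t^{-1}$. Let $E$ be the upper triangular matrix with entries $1$ on the diagonal and $1-t$ above it. Then $\beta(B_n)$ is contained in
\begin{equation}\label{eq:Gamma}
\Gamma_n=\bigl\{A\in\GL_n(\Lambda)\ \big|\ A^{T}E\bar A=E,\ \text{every column of $A$ has sum $1$}\bigr\}.
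\end{equation}
Salter \cite{Salter} proved that $\beta(B_n)$ is dense in $\Gamma_n$ in the $(t-1)$-adic topology for $n\geq5$, and raised the question whether it exhausts $\Gamma_n$. Lee \cite{Lee} showed that it does not for $n=3$. He also took up the question over $\F_p[t,t^{-1}]$, where for $n=3$ the answer is positive if $p=2$ and negative otherwise. For $n=4$ the image modulo $2$ was presented by Cooper and Long \cite{CooperLong}. For larger $n$ we are not aware of a description of the image modulo any integer. Density does not give one, because $(\Z/m)[t,t^{-1}]$ is an infinite ring and a dense subgroup may well have infinite index.

A parallel question arises when $t$ is specialised to an algebraic number $\alpha$. The image then lies in an $S$-arithmetic group, and one asks whether it has finite index or is thin. For $\alpha=-1$ the index is finite by A'Campo \cite{ACampo}. Roots of unity were studied by McMullen \cite{McMullen}, and Venkataramana \cite{Venky} proved arithmeticity at $d$-th roots of unity once $n>2d$. His argument rests on the fact that Squier's form degenerates on a subset of the strands, and this happens only at roots of unity. Scherich \cite{Scherich} used Salem numbers to place real specialisations inside lattices. To our knowledge, arithmeticity for large $n$ has not been established at any number other than a root of unity.

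\medskip

In this paper we answer both questions when the number of strands is large. One step of our argument parallels the treatment of involutory subalgebras of loop algebras by Kleinschmidt, K\"ohl, Lautenbacher and Nicolai \cite{KKLN}, whose coordinate and terminology we use. They expand around a fixed point of $t\mapsto t^{-1}$ in the variable $u=(1-t)/(1+t)$. This replaces a filtered algebra by a graded one, the \emph{parabolic model}, and iterated commutators show that every truncation of the model is reached. Salter's earlier theorem is a statement of the same kind for $\beta(B_n)$. By themselves, the truncations determine only the closure of a subgroup. Our main observation is that modulo $m$, and at most algebraic numbers, the Burau group \emph{contains} all matrices of determinant one that are trivial in a suitable truncation. A single truncation then determines the group exactly.

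We obtain these matrices from unipotent elements, as in \cite{Venky}. The new ingredient is a source of such elements which works for arbitrary parameters: we construct two arcs whose intersection pairing is $1+(1-t)^2h$, for an almost arbitrary polynomial $h$. Controlling such pairings is an idea that goes back to the unfaithfulness proofs of Moody, Long--Paton and Bigelow \cite{Moody,LongPaton,Bigelow}.

Our results are as follows.

\begin{mainthm}\label{thm:A}
Let $m\geq2$ and $n\geq4m+2$. Then $\beta(B_n)$ and $\Gamma_n$ have the same image in $\GL_n\bigl((\Z/m)[t,t^{-1}]\bigr)$.

If $m$ is odd, a matrix $A$ over $(\Z/m)[t,t^{-1}]$ is the reduction of a Burau matrix if and only if $A^TE\bar A=E$, every column of $A$ has sum $1$, $A|_{t=1}$ is a permutation matrix, and $\det A$ is a power of $-t$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\alpha\neq0$ be an algebraic number that is not a root of unity. There is an explicit $n_0(\alpha)$ such that, for $n\geq n_0(\alpha)$, the matrices of determinant one in the image of the reduced Burau representation at $t=\alpha$ form a subgroup of finite index
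\begin{itemize}
\item in $\SL_{n-1}(\Z[\alpha,\alpha^{-1}])$, if $\alpha^{-1}$ is not a Galois conjugate of $\alpha$;
\item in the special unitary group of Squier's form over $\Z[\alpha,\alpha^{-1}]$, if it is.
\end{itemize}
If moreover $\alpha$ is not an algebraic unit, or $\Q(\alpha+\alpha^{-1})$ has a real place, then $\beta(B_n)$ and $\Gamma_n$ have the same image at $t=\alpha$.
\end{mainthm}

Theorem~\ref{thm:A} shows that no congruence modulo an integer distinguishes $\Gamma_n$ from the Burau matrices, once strands may be added (corollary~\ref{cor:stable}). We do not decide whether $\beta(B_n)=\Gamma_n$ over $\Z$ for $n\geq5$, and we make no claim below the stated bounds on $n$.

Section~\ref{sec:setup} fixes notation. In section~\ref{sec:par} we pass to the parabolic model and determine the truncations of the Burau group. Section~\ref{sec:unip} constructs the unipotent elements. In section~\ref{sec:cong} we show that they generate congruence subgroups, thus proving both theorems. Section~\ref{sec:ex} contains examples, and two algebraic lemmas are proved in the appendices.

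\section{The Burau representation and its involutory group}\label{sec:setup}

Set
\[
s=1-t,\qquad \xi=t+t^{-1},\qquad\text{so that}\qquad \bar s=-t^{-1}s,\quad s\bar s=2-\xi .
\]
Throughout, $R^+$ is a quotient of $\Z[\xi]$ and $R=R^+[t]/(t^2-\xi t+1)$ is the corresponding quotient of $\Lambda$. Both $1,t$ and $1,t^{-1}$ are bases of $R$ over $R^+$. Comparing coefficients gives, for $g,c\in R$,
\begin{equation}\label{eq:tate}
g=t\bar g\iff g\in(1+t)R^+,\qquad\qquad tc+\bar c=0\iff c\in\bar sR^+ .
\end{equation}

Let $V=R^n$ have the basis $e_1,\dots,e_n$, and let $\partial:V\to R$ be the sum of the coordinates. The form $\ip vw=v^TE\bar w$ is linear in $v$, antilinear in $w$, and unimodular. It satisfies
\begin{equation}\label{eq:herm}
\ip vw-t\,\overline{\ip wv}=s\,\partial v\,\overline{\partial w}.
\end{equation}
Put $M=\ker\partial$. If $v$ or $w$ lies in $M$, then $\ip vw=t\overline{\ip wv}$, so $v\perp w$ is unambiguous. By \eqref{eq:tate}, each $y\in M$ has $\ip yy=(1+t)q(y)$ for a unique $q(y)\in R^+$.

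The vectors $a_i=e_{i+1}-e_i$ form a basis of $M$, and
\begin{equation}\label{eq:roots}
\ip v{a_i}=v_{i+1}-tv_i,\qquad \ip{a_i}{a_i}=1+t,\qquad \ip{a_{i+1}}{a_i}=-1,\qquad \ip{a_i}{a_{i+1}}=-t .
\end{equation}
All other pairings of the $a_i$ vanish. We suppress $\beta$ when braids act on $V$. The generators act as reflections:
\begin{equation}\label{eq:refl}
\sigma_i^{k}v=v-\gamma_k\ip v{a_i}a_i,\qquad \gamma_1=1,\quad\gamma_{-1}=t^{-1},\quad\gamma_2=s,\quad\gamma_{-2}=-st^{-2}.
\end{equation}
In particular $\sigma_ie_{i+1}=e_i$, $\sigma_ie_i=se_i+te_{i+1}$, $\sigma_ia_i=-ta_i$ and $\det\sigma_i=-t$. The action on $M$ is the reduced Burau representation, and the restriction of the form to $M$ is Squier's form, up to normalisation. Its Gram determinant is $1+t+\dots+t^{n-1}$.

Let $\U_n(R)$ be the group of automorphisms of $V$ that preserve the form and $\partial$, so that $\U_n(\Lambda)=\Gamma_n$. Let $\SU_n(R)$ be the subgroup of determinant one, and $\SU_n(R,\mf c)$ its subgroup of matrices congruent to $1$ modulo an ideal $\mf c$. We write $G(R)\subset\U_n(R)$ for the image of $B_n$. The vector $\omega=\sum_it^{i-1}e_i$ satisfies
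\begin{equation}\label{eq:omega}
\ip v\omega=t^{1-n}\partial v,
\end{equation}
and is therefore fixed by $\U_n(R)$.

\begin{rem}\label{rem:setup}
\begin{enumerate}
\item[(i)] Triangular invariant forms of this kind appear in \cite{BarNatan}. Salter works with the hermitian form $\ip vw+\overline{\ip wv}-\partial v\,\overline{\partial w}$. Given $\partial$, each of the two forms determines the other by \eqref{eq:herm}. At $t=1$ an element of $\Gamma_n$ is an integral orthogonal matrix with column sums $1$, hence a permutation matrix. Thus $\Gamma_n$ is the group considered in \cite{Salter}.
\item[(ii)] On $M$, unitarity means being fixed by the Cartan--Chevalley involution $A(t)\mapsto A(t^{-1})^{-T}$ of the loop group, twisted by Squier's form.
\item[(iii)] For $t=e^{i\theta}$ with $|\theta|<2\pi/n$, the hermitian form $(1+t)^{-1}\ip\cdot\cdot$ on $M$ is positive definite. Hence $\Gamma_n$ has no unipotent elements other than $1$. This is why our method needs a proper quotient of $\Lambda$.
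\end{enumerate}
\end{rem}

\section{Reformulation in terms of the parabolic model}\label{sec:par}

In this section we determine the Burau group modulo powers of $s$. Let first $m\geq3$ be odd and $R=\Lambda/m$. The M\"obius transformation
\begin{equation}
u=\frac{1-t}{1+t},\qquad s=\frac{2u}{1+u},
\end{equation}
identifies $R/s^k$ with the graded ring $(\Z/m)[u]/(u^k)$, and the involution becomes $\bar u=-u$.

If $A\in\U_n(R)$ is congruent to $1$ modulo $s^j$ with $j\geq1$, write $A\equiv1+u^jX$ modulo $u^{j+1}$, and call $X\in\mathrm{Mat}_n(\Z/m)$ the \emph{symbol} of $A$ in degree $j$. Symbols add under products. The group commutator of elements of degrees $i$ and $j$ has as its symbol, in degree $i+j$, the bracket of their symbols.

At $u=0$ the form is the standard scalar product, so unitarity gives $X^T=(-1)^{j+1}X$. The columns of $X$ have sum zero, and $X$ is traceless if $\det A=1$. Let $\khor$ and $\phor$ be the modules of skew-symmetric and of symmetric traceless matrices with vanishing column sums. The symbols of $\SU_n(R)$ therefore lie in
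\begin{equation}\label{eq:N}
\mf N_+=\bigoplus_{j\geq1}\mf N^{(j)},\qquad \mf N^{(j)}=\begin{cases}\khor,&j\text{ even},\\ \phor,&j\text{ odd}.\end{cases}
\end{equation}
This is the positive part of the parabolic model of \cite{KKLN} for $\mf{sl}_{n-1}$, with coefficients in $\Z/m$. The next proposition is the group version of the surjectivity of their truncation maps. The brackets used in its proof also occur in \cite{Salter}.

\begin{prop}\label{prop:jets}
Let $m\geq3$ be odd, $n\geq3$ and $R=\Lambda/m$. Suppose that $A\in\U_n(R)$ is a permutation matrix at $t=1$ and that $\det A$ is a power of $-t$. Then $A\in G(R)\cdot\SU_n(R,s^k)$ for every $k\geq1$.
\end{prop}

\begin{proof}
After multiplication by a power of $\sigma_1$ we have $\det A=1$, and the permutation $A|_{t=1}$ is even. The commutator subgroup of $B_n$ maps onto the alternating group. This settles $k=1$. By induction on $k$, it remains to show that every element of $\mf N^{(j)}$ is the symbol of an element of $G(R)\cap\SU_n(R,s^j)$.

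Put $X_{ab}=(e_a-e_b)(e_a-e_b)^T$ for $a\neq b$. For distinct $a,b,c$ put
\[
Y_{abc}=(e_a-e_b)(e_b-e_c)^T-(e_b-e_c)(e_a-e_b)^T .
\]
The $X_{ab}$ span the symmetric matrices with vanishing column sums, and each has trace $2$. As $2$ is invertible, the differences $X_{ac}-X_{bc}$ span $\phor$. The $Y_{abc}$ span $\khor$, since the $Y_{1bc}$ can be used to clear all entries outside the first row and column.

By \eqref{eq:refl}, $\sigma_i^2$ has the symbol $-2X_{i,i+1}$ in degree $1$. A suitable conjugate $\tau_{ab}$ of $\sigma_1^2$ thus has the symbol $-2X_{ab}$. The elements $\tau_{bc}\tau_{ac}^{-1}$ have determinant one, and their symbols span $\mf N^{(1)}$. Finally,
\[
[X_{ab},X_{bc}-X_{ab}]=-Y_{abc},\qquad [X_{ab},Y_{abc}]=2(X_{ac}-X_{bc}).
\]
Commutators with the $\tau_{ab}$ therefore lead from all of $\mf N^{(j)}$ to all of $\mf N^{(j+1)}$.
\end{proof}

When $2$ is not invertible, these brackets do not suffice. For that case we use Salter's theorem.

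\begin{thm}[Salter \cite{Salter}]\label{thm:salter}
Let $n\geq5$. For every $A\in\Gamma_n$ and every $k\geq1$ there is $b\in B_n$ with $\beta(b)\equiv A$ modulo $s^k$.
\end{thm}

\begin{cor}\label{cor:reduce}
Let $n\geq5$. If $G(R)$ contains $\SU_n(R,s^k)$ for some $k$, then $G(R)$ is the image of $\Gamma_n$ in $\U_n(R)$.
\end{cor}

\begin{proof}
We may take $k\geq2$. For $A$ and $b$ as in theorem~\ref{thm:salter}, the determinant of $\beta(b)^{-1}A$ is a unit $\pm t^j$ of $\Lambda$ that is congruent to $1$ modulo $s^2$. So it equals $1$, and the image of $\beta(b)^{-1}A$ lies in $\SU_n(R,s^k)$.
\end{proof}

Our task is thus to find the kernel of a truncation inside $G(R)$.

\section{Unipotent elements from quotients of the coefficient ring}\label{sec:unip}

Let $x\in M$ be isotropic and $y\in M\cap x^\perp$. Let $c\in R$ satisfy $tc+\bar c=\ip yy$, which by \eqref{eq:tate} means $c\in q(y)+\bar sR^+$. We call such $c$ \emph{admissible}. The Eichler transformation
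\begin{equation}\label{eq:T}
T(x,y,c)\,v=v+\ip vx\,y-t^{-1}\ip vy\,x-c\ip vx\,x
\end{equation}
is a unipotent element of $\SU_n(R)$. Substituting in \eqref{eq:T} gives, for $\lambda\in R$ and $A\in\U_n(R)$,
\begin{subequations}
\begin{align}
T(x,y,c)\,T(x,y',c')&=T\bigl(x,y+y',c+c'+t^{-1}\ip{y'}y\bigr),\label{eq:Tprod}\\
T(\lambda x,y,c)&=T(x,\bar\lambda y,\lambda\bar\lambda c),\label{eq:Tscale}\\
A\,T(x,y,c)A^{-1}&=T(Ax,Ay,c).\label{eq:Tconj}
\end{align}
\end{subequations}
For an isotropic $z\in M$ and $k\geq0$ we obtain the Heisenberg group
\[
\cH_k(z)=\bigl\{T(s^kz,y,c)\ \big|\ y\in M\cap z^\perp,\ c\text{ admissible}\bigr\}\subset\SU_n(R,s^k).
\]

We shall produce isotropic vectors as differences of two vectors in the orbit of $e_l$. Such vectors represent arcs in the punctured disc, but the construction is purely algebraic. Let $h\in\Z[t]$ have degree $D$, and assume $h(1)\geq D+2$. Write
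\begin{equation}\label{eq:h}
h=(1+t+\dots+t^D)+N+s\sum_{d=0}^{D-1}h_dt^d,\qquad N=h(1)-D-1\geq1,
\end{equation}
with $h_d\in\Z$, and set
\begin{equation}\label{eq:l}
l(h)=2D+3+2N+2\sum_d|h_d| .
\end{equation}
For a constant $h=m\geq2$ one has $l(m)=2m+1$.

\begin{lem}\label{lem:arcs}
Let $R=\Lambda$ and $l=l(h)$. There are $b,b_*\in B_l$ and $z\in\mathrm{span}(a_1,\dots,a_{l-1})$ such that
\[
be_l-e_l=sz,\qquad \ip{sz}{e_l}=s^2h,\qquad \ip z{b_*a_{l-1}}\text{ is a power of }t .
\]
\end{lem}

\begin{proof}
For $P\subset\{1,\dots,l-1\}$ let $\nu_P(j)$ be the number of elements of $P$ smaller than $j$. Put $\epsilon_j=1$ for $j\in P$ and $\epsilon_j=-1$ otherwise. Applying the generators one after the other gives
\[
v_P:=\sigma_{l-1}^{\epsilon_{l-1}}\cdots\sigma_1^{\epsilon_1}e_1=s\sum_{j\in P}t^{\nu_P(j)}e_j+t^{|P|}e_l .
\]
This vector lies in the $B_l$-orbit of $e_l$, because $e_1$ does. For $j<l$, the coordinates of $v_P$ with index greater than $j$ have the sum $t^{\nu_P(j+1)}$. Using $\bar s=-t^{-1}s$ we find
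\begin{equation}\label{eq:evP}
\ip{e_j}{v_P}=\begin{cases}0,&j\in P,\\ st^{-\nu_P(j)},&j\notin P,\ j<l,\\ t^{-|P|},&j=l.\end{cases}
\end{equation}
Let $Q$ be a second subset with $|Q|=|P|$, and call $d(j)=\nu_Q(j)-\nu_P(j)$ the \emph{height} at $j$. Then
\begin{equation}\label{eq:frame}
\ip{v_Q}{v_P}=1+s^2\sum_{j\in Q\setminus P}t^{d(j)} .
\end{equation}

We specify $P$ and $Q$ by filling the positions $1,\dots,l-1$ with three kinds of pieces. An \emph{up step} is a position in $Q\setminus P$, and a \emph{down step} is a position in $P\setminus Q$. A \emph{cell} is a pair of positions $j,j+1$ with $j\notin P\cup Q$ and $j+1\in P\cap Q$. A cell does not change the height, and we assign an exponent $k_j$ to it.

Take $D+1$ up steps followed by $D+1$ down steps. Cells can then be inserted at any height between $0$ and $D+1$. If $h_d>0$, insert $h_d$ cells with exponent $2$ at height $d$. If $h_d<0$, insert $|h_d|$ cells with exponent $-2$ at height $d+2$. At the very end, where the height is $0$, append $N$ cells with exponent $1$. By \eqref{eq:l} this uses exactly $l-1$ positions.

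Put $v=v_P$ and $v'=\prod_{\text{cells}}\sigma_j^{k_j}\,v_Q$. The vectors $a_j$ of different cells are orthogonal. For each cell, \eqref{eq:roots} and \eqref{eq:evP} give $\ip{v_Q}{a_j}=st^{\nu_Q(j)}$ and $\ip{a_j}{v_P}=-st^{-\nu_P(j)}$. Hence
\begin{equation}\label{eq:vprime}
v'=v_Q-s\sum_{\text{cells}}\gamma_{k_j}t^{\nu_Q(j)}a_j ,
\end{equation}
and by \eqref{eq:frame}, \eqref{eq:refl} and \eqref{eq:h},
\[
\ip{v'}v=1+s^2\Bigl(1+t+\dots+t^D+\sum_{\text{cells}}\gamma_{k_j}t^{d(j)}\Bigr)=1+s^2h .
\]
As $\ip vv=1$, this says $\ip{v'-v}v=s^2h$.

The vector $v'-v$ lies in $M$ and is divisible by $s$. Its coordinate at $l$ is zero. The last cell occupies the positions $l-2,l-1$, so by \eqref{eq:vprime} the coordinate at $l-1$ is $-st^{|Q|-1}$. Thus $\ip{v'-v}{a_{l-1}}=st^{|Q|}$. Now choose $b_*,b\in B_l$ with $b_*v=e_l$ and $b_*v'=be_l$, and put $z=b_*(v'-v)/s$.
\end{proof}

Let $f\in\Z[\xi]\subset\Lambda$ be a non-unit that does not vanish at $t=1$. For a suitable $j$ and a suitable integer $C$, the multiple $h=Ct^jf$ is a polynomial with $h(1)\geq\deg h+2$. For $f=m$ we take $h=m$. Modulo $f$, the vector $z$ of lemma~\ref{lem:arcs} turns out to be isotropic, and we get entire Heisenberg groups.

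\begin{prop}\label{prop:heis}
Let $R=\Lambda/(f)$ and $n\geq2l(h)$. There are isotropic vectors $z,z'\in M$ with $\ip{z'}z=1$ such that
\[
\cH_2(z)\subset G(R),\qquad \cH_2(z')\subset G(R).
\]
Moreover, $M$ has a totally isotropic free direct summand of rank two.
\end{prop}

\begin{proof}
The prime element $s$ of the factorial ring $\Lambda$ does not divide $f$, so $s$ is not a zero divisor in $R$. Take $l,b,b_*,z$ from lemma~\ref{lem:arcs}, and put
\[
x=sz,\qquad a_*=b_*a_{l-1},\qquad M^-=\mathrm{span}(a_1,\dots,a_{l-1}),\qquad M^+=\mathrm{span}(a_l,\dots,a_{n-1}).
\]
Over $R$ we have $\ip x{e_l}=0$. Since $be_l=e_l+x$ has the same norm as $e_l$, the vector $x$ is isotropic. For $j>l$ we have $\ip x{e_j}=s\,\partial x=0$. Hence $x\perp M^+$, and the same holds for $z$.

Let $Y$ be the set of $y\in M\cap x^\perp$ such that $T(x,y,c)\in G(R)$ for some admissible $c$. By \eqref{eq:Tprod} and \eqref{eq:Tconj}, $Y$ is an additive group that is stable under the stabiliser of $x$ in $G(R)$.

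\emph{Step 1: $M^+\subset Y$.} We have $ba_l=a_l-x$, so
\[
b\sigma_lb^{-1}v=\sigma_lv+\ip v{a_l}x+\ip vx\,a_l-\ip vx\,x .
\]
Applying $\sigma_l^{-1}$, which fixes $x$ and multiplies $a_l$ by $-t^{-1}$, gives
\begin{equation}\label{eq:unip}
\sigma_l^{-1}\,b\sigma_lb^{-1}=T(x,-t^{-1}a_l,1).
\end{equation}
So $t^{-1}a_l\in Y$. The $\sigma_j$ with $j\geq l$ fix $x$. From $\sigma_j^{\pm1}a_j=-t^{\pm1}a_j$ and $\sigma_{j+1}a_j=a_j+ta_{j+1}$ we obtain $Ra_j\subset Y$ for all $j\geq l$.

\emph{Step 2: the centre.} Let $\rho\in R^+$. By \eqref{eq:Tprod}, the commutator of two transformations with $y=a_l$ and $y'=-\rho a_{l+1}$ is $T(x,0,-\bar s\rho)$. Consequently $T(x,y,c)\in G(R)$ for every $y\in Y$ and \emph{every} admissible $c$.

\emph{Step 3: $s(M^-\cap x^\perp)\subset Y$.} Let $\Delta\in B_n$ be the half twist, for which $\Delta\sigma_i\Delta^{-1}=\sigma_{n-i}$. Since $Ra_i$ is the image of $\sigma_i-1$, we have $\Delta(Ra_i)=Ra_{n-i}$. As $n\geq2l$, this gives $\Delta M^-\subset M^+$ and $M^-\subset\Delta M^+$.

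Let $y\in M^-\cap x^\perp$. Step 1, conjugated by $\Delta$, shows that $g=T(\Delta x,y,c)$ lies in $G(R)$ for some $c$. It fixes $x$, because $x$ is orthogonal to $y$ and to $\Delta x\in M^+$. The vector $w=\Delta a_*$ lies in $M^+\subset Y$, and so
\[
Y\ni gw\equiv\ip{\Delta a_*}{\Delta x}\,y=\ip{a_*}x\,y \pmod{M^+}.
\]
By lemma~\ref{lem:arcs}, $\ip{a_*}x$ is $s$ times a unit. Since $y$ was arbitrary, the claim follows.

We have $M\cap x^\perp=(M^-\cap x^\perp)\oplus M^+$. The three steps and \eqref{eq:Tscale} therefore give $\cH_2(z)\subset G(R)$.

The element $r=b_*\sigma_{l-1}b_*^{-1}$ acts by $rv=v-\ip v{a_*}a_*$, so $\ip{rz}z=-\ip z{a_*}\ip{a_*}z=-t$. Put $z'=-t^{-1}rz$. Then $\ip{z'}z=1$ and $\cH_2(z')=r\cH_2(z)r^{-1}\subset G(R)$. Finally, $z$ and $\Delta z$ are orthogonal, isotropic and unimodular, and they involve disjoint sets of the basis vectors $a_i$.
\end{proof}

\section{Congruence subgroups from unipotent elements}\label{sec:cong}

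Keep $z,z'$ from proposition~\ref{prop:heis}, and use the same letters for their images over quotient rings. Over any such ring $R$ put
\[
F_k(R)=\bigl\langle\cH_k(z),\cH_k(z')\bigr\rangle\subset\SU_n(R,s^k).
\]
We know that $F_2(R)\subset G(R)$. Since $z,z'$ span an orthogonal summand, the parameters $y$ lift along any surjection $R\to\bar R$ of our rings. So do the admissible $c\in q(y)+\bar sR^+$. Hence $F_k(R)\to F_k(\bar R)$ is surjective.

We first treat the case in which $R^+$ is a domain. There are two possibilities:
\begin{enumerate}
\item[(a)] $f=m$, and $R^+=\F_p[\xi]$ for a prime $p$ dividing $m$;
\item[(b)] $f\in\Z[\xi]$ is the primitive minimal polynomial of $\alpha+\alpha^{-1}$, with $\alpha$ as in theorem~\ref{thm:B}, and $R^+=\Z[\xi]/(f)$.
\end{enumerate}
In case (b), $f$ does not vanish at $t=1$, and we define $n_0(\alpha)=2l(h)$ for a multiple $h$ of $f$ chosen as in section~\ref{sec:unip}.

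The fraction field $K$ of $R^+$ is a global field. The integral closure $\cO$ of $R^+$ in $K$ is the ring of $S$-integers, where $S$ consists of the archimedean places and the places at which $\xi$ is not integral. As $\cO$ is finite over $R^+$, every non-zero ideal of $R^+$ contains a non-zero ideal of $\cO$.

The algebra $L=R\otimes_{R^+}K$ is quadratic and \'etale over $K$. Both $1+t$ and $1+t+\dots+t^{n-1}$ are invertible in it. So $(1+t)^{-1}\ip\cdot\cdot$ is a non-degenerate hermitian form on $M_L$, and $V_L=M_L\perp L\omega$. Let $\bG$ be its special unitary group, acting trivially on $\omega$. It is a simply connected, absolutely almost simple $K$-group, and it is $\SL_{n-1}$ if $L=K\times K$. Its $K$-rank is at least two by proposition~\ref{prop:heis}. The group $\SU_n(R)$ is commensurable with $\bG(\cO)$, and the $\SU_n(R,\mf aR)$, for non-zero ideals $\mf a\subset R^+$, form a basis of its congruence topology.

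We use two published results for this group $\bG$ of $K$-rank at least two.
\begin{enumerate}
\item[(R1)] Let $\bU^\pm$ be the unipotent radicals of two opposite minimal parabolic $K$-subgroups. For every non-zero ideal $\mf a\subset\cO$, the congruence subgroups $\bU^+(\mf a)$ and $\bU^-(\mf a)$ generate a subgroup of finite index in $\bG(\cO)$. This is Raghunathan's theorem \cite{Rag92}; for classical groups see also Vaserstein \cite{Vas}.
\item[(R2)] If $S$ contains a place that is not complex, then every subgroup of finite index in $\bG(\cO)$ contains a principal congruence subgroup. Indeed, the congruence kernel is central by \cite{Rag76}, and the metaplectic kernel is trivial by \cite{PR}. (At a real place, $\bG$ is $\SL_{n-1}(\mathbb R)$ or an indefinite special unitary group, and neither is simply connected as a Lie group.)
\end{enumerate}

\begin{prop}\label{prop:finite}
In cases (a) and (b), $F_k(R)$ has finite index in $\SU_n(R)$ for every $k$.
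\end{prop}

\begin{proof}
Extend $z_1=z$, $z_1'=z'$ to a maximal family of mutually orthogonal hyperbolic pairs $z_i,z_i'$ in $M_L$, with $1\leq i\leq r$. The flags spanned by the $z_i$ and by the $z_i'$ define opposite minimal parabolic subgroups. Every element of $\bU^+$ is uniquely a product $\prod_{i=1}^rT(z_i,y_i,c_i)$ with $y_i\perp z_j,z_j'$ for $j\leq i$. The parameters $y_i,c_i$ are polynomials in the matrix entries, and they vanish at the identity. The same holds for $\bU^-$ with the $z_i'$.

By (R1) it therefore suffices to show, for $w=z_i$ and $w=z_i'$, that the factors $T(w,y,c)$ lie in $F_k(R)$ whenever $y$ and $c$ are divisible by a sufficiently small ideal. For $i=1$, the conditions $y\in s^kM$ and $c\in s^{2k}R$ suffice by \eqref{eq:Tscale}.

For $i>1$, rescale $w$ by an element of $K^\times$ so that $w\in s^kM$. The transformation $T(z,w,0)$ fixes $y$ and sends $z'$ to $z'+w$. Substitution in \eqref{eq:T} gives $T(z'+w,y,c)=T(z',y-cw,c)\,T(w,y,c)$. Hence
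\[
T(w,y,c)=T(z',y-cw,c)^{-1}\;T(z,w,0)\;T(z',y,c)\;T(z,w,0)^{-1}.
\]
For $y\in s^kM$ and $c\in s^{2k}R$, all factors on the right lie in $F_k(R)$.
\end{proof}

Next we show that the level of $F_k(R)$ is concentrated at the fixed point $t=1$.

\begin{prop}\label{prop:level}
In cases (a) and (b), assume that $S$ contains a place that is not complex. Then for every $k$ there is $k'$ with $\SU_n(R,s^{k'})\subset F_k(R)$.
\end{prop}

\begin{proof}
By proposition~\ref{prop:finite} and (R2), $F_k(R)$ contains $\SU_n(R,\mf aR)$ for a non-zero ideal $\mf a\subset R^+$. The ring $R^+/\mf a$ is finite. So $\mf a=\mf a_0\cap\mf b$, where $(s\bar s)^j\in\mf a_0$ for some $j$ and $s\bar s$ is invertible modulo $\mf b$. Let $k'=\max(k,2j)$ and $A\in\SU_n(R,s^{k'})$.

In the finite ring $\bar R=R/\mf bR$ the element $s$ is invertible. Lemma~\ref{lem:finite} in appendix~\ref{app:finite} gives $\SU_n(\bar R)=F_0(\bar R)=F_{k'}(\bar R)$. Hence some $g\in F_{k'}(R)$ is congruent to $A$ modulo $\mf b$. Then $g^{-1}A$ is congruent to $1$ modulo $\mf b$ and modulo $s^{k'}$, and therefore modulo $\mf a$. Thus $A\in F_k(R)$.
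\end{proof}

\begin{cor}\label{cor:m}
Let $R=\Lambda/m$ and $n\geq4m+2$. For every $k$ there is $k'$ with $\SU_n(R,s^{k'})\subset F_k(R)$.
\end{cor}

\begin{proof}
The groups $\SU_n$ and $\cH_k$, and hence $F_k$, split as products according to the prime factorisation of $m$. So it suffices to treat $\Lambda/p^e$ with $p^e\mid m$. We use induction on $e$. The case $e=1$ is proposition~\ref{prop:level}.

Given $k$, put $k_1=4k+2$, and choose $k'\geq k_1$ with $\SU_n(\Lambda/p^e,s^{k'})\subset F_{k_1}(\Lambda/p^e)$. Let $A\in\SU_n(\Lambda/p^{e+1},s^{k'})$. There is $g\in F_{k_1}(\Lambda/p^{e+1})$ that is congruent to $A$ modulo $p^e$. The matrix $g^{-1}A$ is congruent to $1$ modulo $p^e$ and modulo $s^{k_1}$. It lies in $F_k(\Lambda/p^{e+1})$ by lemma~\ref{lem:lift} in appendix~\ref{app:lift}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
By proposition~\ref{prop:heis} and corollary~\ref{cor:m}, the group $G(\Lambda/m)$ contains $\SU_n(\Lambda/m,s^k)$ for some $k$. The first assertion follows from corollary~\ref{cor:reduce}. For odd $m$, the listed conditions hold for the generators $\sigma_i$ and define a group, so they are necessary. They are sufficient by proposition~\ref{prop:jets}.
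\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
We are in case (b). As $\alpha$ is not a root of unity, a braid has determinant one at $t=\alpha$ exactly when its exponent sum is zero. By propositions~\ref{prop:heis} and~\ref{prop:finite}, the images of these braids form a group commensurable with $\bG(\cO)$.

If $\alpha^{-1}$ is conjugate to $\alpha$, then $L=\Q(\alpha)$ and $R=\Z[\alpha,\alpha^{-1}]$, and we obtain the second alternative. Otherwise $\alpha\in K$ and $L=K\times K$. Setting $t=\alpha$ then identifies $\bG$ with $\SL_{n-1}$, and $\cO$ is the integral closure of $\Z[\alpha,\alpha^{-1}]$. This gives the first alternative.

The set $S$ contains a finite place exactly when $\alpha$ is not a unit. The last assertion therefore follows from proposition~\ref{prop:level} and corollary~\ref{cor:reduce}.
\end{proof}

Both theorems are now established. We record two consequences.

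\begin{cor}\label{cor:stable}
A matrix $A\in\GL_n(\Lambda)$ lies in $\Gamma_n$ if and only if, for every $m\geq2$, there are $n'\geq n$ and $b\in B_{n'}$ with $\beta(b)\equiv A\oplus 1_{n'-n}$ modulo $m$.
\end{cor}

\begin{proof}
For $v\in\Lambda^n$ and $j>n$ one has $\ip v{e_j}=s\,\partial v$ and $\ip{e_j}v=0$. So $A\in\Gamma_n$ implies $A\oplus1\in\Gamma_{n'}$, and theorem~\ref{thm:A} applies once $n'\geq4m+2$. Conversely, the equations in \eqref{eq:Gamma} hold if they hold modulo every $m$.
\end{proof}

\begin{cor}
Let $p$ be prime and $n\geq4p+2$. The reduced Burau matrices modulo $p$ of determinant one form a lattice in $\SL_{n-1}\bigl(\F_p(\!(t)\!)\bigr)$. The kernel of the Burau representation modulo $p$ is the normal closure of finitely many braids.
\end{cor}

\begin{proof}
In case (a), $S$ consists of the pole of $\xi$, and this place splits in $L=\F_p(t)$. So $\bG(\cO)$ is a lattice in $\SL_{n-1}(\F_p(\!(t)\!))$. It is finitely presented, because the local rank $n-2$ is at least $3$ \cite{Behr}. By proposition~\ref{prop:finite}, $G(\Lambda/p)$ is an extension of $\Z$ by a subgroup of finite index in $\bG(\cO)$. Hence it is finitely presented too.
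\end{proof}

\section{Detailed examples}\label{sec:ex}

\subsection{Reduction modulo $2$}

For $h=2$ we have $l=5$, and the pattern in lemma~\ref{lem:arcs} consists of an up step, a down step and one cell. Thus $Q=\{1,4\}$, $P=\{2,4\}$ and
\[
v=se_2+st\,e_4+t^2e_5,\qquad v'=\sigma_1\sigma_3v=se_1+st\,e_3+t^2e_5 .
\]
The difference is $v'-v=-s(a_1+ta_3)$. One has $\ip{v'-v}v=2s^2$, and $a_1+ta_3$ has norm $2(1+t)$.

The braid $c=\sigma_4\sigma_3^{-1}\sigma_2^2\sigma_3\sigma_4$ sends $e_5$ to $v$. Put $\tau=c\,\sigma_5c^{-1}\in B_6$. Modulo $2$, the computation leading to \eqref{eq:unip} gives
\[
\tau^{-1}\,(\sigma_1\sigma_3)\,\tau\,(\sigma_1\sigma_3)^{-1}=T\bigl(v'-v,\,-t^{-1}(e_6-v),\,1\bigr).
\]
By \eqref{eq:Tprod} this matrix has order four. Theorem~\ref{thm:A} applies from $n=10$ onwards. Modulo $3$ it applies from $n=14$ onwards, with the explicit description of the image.

\subsection{Two real parameters}

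For $\alpha=2$ we have $f=2\xi-5$, and we may take
\[
h=-4tf=(1+t+t^2)+1+s(-10+9t),\qquad l(h)=47 .
\]
So for $n\geq94$ the reduced Burau group at $t=2$ contains a subgroup of finite index in $\SL_{n-1}(\Z[\tfrac12])$.

For $\alpha=\tfrac12(3+\sqrt5)$ we have $f=\xi-3$, and we may take
\[
h=-4tf=(1+t+t^2)+1+s(-6+5t),\qquad l(h)=31 .
\]
Here $K=\Q$ and $\bG(\mathbb R)=\SL_{n-1}(\mathbb R)$. For $n\geq62$, the matrices of determinant one in this real specialisation form a non-uniform lattice in $\SL_{n-1}(\mathbb R)$.

\begin{rem}
We have not tried to optimise these bounds. In view of Lee's results for $n=3$, some restriction on $n$ is needed. We do not know whether it can be chosen independently of $m$ and $\alpha$.
\end{rem}

\appendix

\section{Generation over finite rings}\label{app:finite}

The following is a version of Eichler's classical transitivity argument. We include the proof because the form on $M$ may be degenerate here.

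\begin{lem}\label{lem:finite}
Let $R$ be finite, with $s$ invertible, and let $z,z'\in M$ be isotropic with $\ip{z'}z=1$. Then $\cH_0(z)$ and $\cH_0(z')$ generate $\SU_n(R)$.
\end{lem}

\begin{proof}
Put $H=Rz\oplus Rz'$ and $V'=H^\perp$, so that $V=H\oplus V'$. For $\lambda\in R^\times$, let $D(\lambda)\in\U_n(R)$ fix $V'$ and send $z,z'$ to $\lambda z,\bar\lambda^{-1}z'$. These elements normalise $F_0=F_0(R)$.

Since $R$ is finite, the unimodular vector $\omega$ extends to a basis $w_1=\omega,w_2,\dots,w_{n-2}$ of $V'$. Put $w_{n-1}=z'$. For $1\leq j\leq n-2$ let
\[
N_j=\{v\in V\mid \ip v{w_i}=0\text{ for }i\leq j\}=H\oplus N_j',\qquad N_j'=N_j\cap V' .
\]
By \eqref{eq:omega}, $N_j\subset M$. Let $\mathcal E_j$ be generated by the $D(\lambda)$ and by the $T(z,y,c)$ and $T(z',y,c)$ with $y\in N_j'$. This group fixes $w_1,\dots,w_j$ and acts trivially on $V/N_j$.

\emph{(i) If $\ip v{N_j}=R$, then $\mathcal E_j$ moves $v$ to a vector with $\ip vz=1$.}
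Write $\mu=\ip vz$ and $\nu=\ip v{z'}$. The transformation $T(z',y,c)$ preserves $\nu$ and replaces $\mu$ by $\mu-t^{-1}\ip vy-c\nu$. The elements $\mu,\nu$ and the ideal $\ip v{N_j'}$ generate $R$. By the Chinese remainder theorem we can choose $y$ so that, afterwards, no maximal ideal contains both $\mu$ and $\nu$.

Next, $T(z',0,\bar s\rho)$ with $\rho\in R^+$ replaces $\mu$ by $\mu-\bar s\rho\nu$. This element lies in a given maximal ideal $\mf m$ for at most one class of $\rho$ modulo $\mf m\cap R^+$. At most two maximal ideals of $R$ lie above a maximal ideal of $R^+$. If there are two, their common residue field with $R^+$ contains $t\neq0,1$, and so has at least three elements. Hence some $\rho$ makes $\mu$ a unit, and a suitable $D(\lambda)$ makes it $1$.

\emph{(ii) If $v'-v\in N_j$, $\ip vv=\ip{v'}{v'}$ and $\ip vz=\ip{v'}z=1$, then $v'\in\mathcal E_jv$.}
We have $v'-v\in y+Rz$ with $y\in N_j'$. So $T(z,y,q(y))v=v'+cz$ for some $c\in R$. Comparing norms gives $tc+\bar c=0$, and $T(z,0,c)$ sends $v'+cz$ to $v'$.

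Now let $A\in\U_n(R)$ fix $w_1,\dots,w_j$, as it does for $j=1$. The form is unimodular, so $\ip{w_{j+1}}{N_j}=R$. As $A$ preserves $N_j$, also $\ip{Aw_{j+1}}{N_j}=R$. The vectors $w_{j+1}$ and $Aw_{j+1}$ have the same norm and differ by an element of $N_j$. By (i) and (ii), $gA$ fixes $w_1,\dots,w_{j+1}$ for some $g\in\mathcal E_j$.

By induction we reach an element that fixes $V'$ and $z'$. It sends $z$ to $z-tcz'$ with $tc+\bar c=0$, and so it equals $T(z',0,c)$. Thus every $A\in\U_n(R)$ lies in $F_0\,D(\lambda)$ for some $\lambda$.

If $\det A=1$, then $\lambda=\bar\lambda$. Since $s^{-1}+\bar s^{-1}=1$, we get $\lambda=s^{-1}\lambda+\overline{s^{-1}\lambda}\in R^+$. In the basis $\bar sz,z'$ of $H$, the transformations $T(z,0,\bar s\rho)$ and $T(z',0,\bar s\rho)$ have the matrices
\[
\begin{pmatrix}1&-\rho\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\ s\bar s\rho&1\end{pmatrix}.
\]
These are all the elementary $2\times2$ matrices over $R^+$, and $D(\lambda)=\mathrm{diag}(\lambda,\lambda^{-1})$ is a product of them.
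\end{proof}

\section{Passage to prime powers}\label{app:lift}

\begin{lem}\label{lem:lift}
In the setting of section~\ref{sec:cong} with $f=m$, let $e\geq1$ and $p^{e+1}\mid m$. If $A\in\SU_n(\Lambda/p^{e+1},s^{4k+2})$ is congruent to $1$ modulo $p^e$, then $A\in F_k(\Lambda/p^{e+1})$.
\end{lem}

\begin{proof}
Put $R=\F_p[t,t^{-1}]$ and $\rho=(s\bar s)^k$. Let $\mf u$ be the $R^+$-module of endomorphisms $X$ of $V=R^n$ with
\[
\partial X=0,\qquad \ip{Xv}w+\ip v{Xw}=0 .
\]
We have $A=1+p^eX$ with $X\in\mf u$ traceless. Since $s$ is not a zero divisor modulo $p^e$, the matrix $X$ is divisible by $s^{4k+2}$. Thus $X\in s\bar s\rho^2\mf u$.

Let $\mf f$ be the set of $X'\in\mf u$ with $1+p^eX'\in F_k(\Lambda/p^{e+1})$. It is an additive group of traceless matrices, stable under conjugation by $F_k(R)$. We have to show that $X\in\mf f$.

For $w,y\in M$ define $w\wedge y\in\mf u$ by $v\mapsto\ip vw\,y-t^{-1}\ip vy\,w$. Then
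\[
(\lambda w)\wedge y=w\wedge\bar\lambda y,\qquad w\wedge y=y\wedge(-t^{-1}w).
\]
These elements span $\mf u$ additively. Indeed, an element of $\mf u$ maps $V$ into $M$ and kills $\omega$ by \eqref{eq:omega}, so it has the form $\sum_{i,j}c_{ij}\ip\cdot{a_i}a_j$. The skewness condition reads $tc_{ij}+\bar c_{ji}=0$. By \eqref{eq:tate} the element equals $\sum_{i<j}a_i\wedge c_{ij}a_j+\sum_ia_i\wedge\nu_ia_i$, where $c_{ii}=\bar s\nu_i$ with $\nu_i\in R^+$.

Let $M'=M\cap\{z,z'\}^\perp$ and $\mf n=z\wedge(M\cap z^\perp)+z'\wedge(M\cap z'^\perp)$. Then
\[
\mf u=\mf n+M'\wedge M'+z\wedge Rz' .
\]
From $T(s^kz,p^ey,0)=1+p^e\,(s^kz)\wedge y$, and the same formula for $z'$, we get $\rho\,\mf n\subset\mf f$.

Let $w,y\in M'$. The element $g=T(\rho z',w,q(w))$ of $F_k(R)$ satisfies
\[
gz=z+t\rho w-t\rho^2q(w)z',\qquad gy=y-t^{-1}\rho\ip yw\,z' .
\]
Conjugating $\rho\,(z\wedge y)$ by $g$ and discarding terms in $\rho\,\mf n$ shows that
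\[
\rho^2\bigl((tw)\wedge y-z\wedge t^{-1}\ip yw\,z'\bigr)\in\mf f .
\]
We apply this with $s\bar sw$ in place of $w$, and conclude that
\[
X\in\mf f+s\bar s\rho^2\,(z\wedge\lambda z')\qquad\text{for some }\lambda\in R .
\]
The trace of $z\wedge\lambda z'$ is $\lambda-\bar\lambda$. Hence $\lambda=\bar\lambda$, which for our ring means $\lambda\in R^+$.

Finally, $T(z',0,\bar s\rho\lambda)\in F_k(R)$ sends $z$ to $z+s\rho\lambda z'$. It conjugates $\rho\,(z\wedge z)$ into an element of $s\bar s\rho^2(z\wedge\lambda z')+\rho\,\mf n$. So the remaining term lies in $\mf f$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACampo} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979) 318--327.

\bibitem{BarNatan} D.~Bar-Natan, \emph{A note on the unitarity property of the Gassner invariant}, preprint (2014).

\bibitem{Behr} H.~Behr, \emph{Arithmetic groups over function fields I}, J. reine angew. Math. \textbf{495} (1998) 79--118.

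\bibitem{Bigelow} S.~Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. \textbf{3} (1999) 397--404.

\bibitem{Birman} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies \textbf{82}, Princeton University Press (1974).

\bibitem{CooperLong} D.~Cooper and D.~D.~Long, \emph{A presentation for the image of $\mathrm{Burau}(4)\otimes\Z_2$}, Invent. Math. \textbf{127} (1997) 535--570.

\bibitem{KKLN} A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai, \emph{Representations of involutory subalgebras of affine Kac--Moody algebras}, Commun. Math. Phys. \textbf{392} (2022) 89--123.

\bibitem{Lee} D.~Lee, arXiv preprint on Salter's question for the Burau image of $B_3$ (2024).

\bibitem{LongPaton} D.~D.~Long and M.~Paton, \emph{The Burau representation is not faithful for $n\geq6$}, Topology \textbf{32} (1993) 439--447.

\bibitem{McMullen} C.~T.~McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. \textbf{355} (2013) 893--946.

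\bibitem{Moody} J.~A.~Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. \textbf{25} (1991) 379--384.

\bibitem{PR} G.~Prasad and A.~S.~Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996) 91--187.

\bibitem{Rag76} M.~S.~Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976) 107--161.

\bibitem{Rag92} M.~S.~Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. \textbf{152} (1992) 365--373.

\bibitem{Salter} N.~Salter, \emph{Linear-central filtrations and the image of the Burau representation}, Geom. Dedicata \textbf{211} (2021) 145--163.

\bibitem{Scherich} N.~Scherich, \emph{Discrete real specializations of sesquilinear representations of the braid groups}, Algebr. Geom. Topol. \textbf{23} (2023).

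\bibitem{Squier} C.~C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. \textbf{90} (1984) 199--202.

\bibitem{Vas} L.~N.~Vaserstein, \emph{The structure of classical arithmetic groups of rank greater than one}, Math. USSR Sbornik \textbf{20} (1973) 465--492.

\bibitem{Venky} T.~N.~Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. \textbf{179} (2014) 1041--1083.

\end{thebibliography}

\end{document}
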